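\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Finiteness of Crystalline Cohomology of Higher Level\\ for Singular Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
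We prove a finiteness theorem for the crystalline cohomology of higher level of an arbitrary proper scheme: the map from level $m+1$ to level $m$ factors through a complex with finitely generated cohomology. Over a discrete valuation ring this requires a condition on the coefficients, and we show that the condition cannot be dropped. In particular, Frobenius has finitely generated image on the crystalline cohomology of every proper scheme over a perfect field, and this image is rationally the rigid cohomology.
\end{abstract}

\section*{Introduction.}

\subsection{Finiteness without smoothness.}

Berthelot's divided powers of level $m$ \cite{Be1} give a crystalline cohomology $R\Gamma^{(m)}$ for every $m\geq0$, the classical one being the case $m=0$. Its finiteness theorem is due to Miyatani \cite[\S3.3]{Mi}. Over a noetherian $m$-PD scheme on which $p$ is nilpotent, if $X$ is proper and smooth over the subscheme cut out by an $m$-PD sub-ideal, then the cohomology of a locally free crystal of finite rank is a perfect complex. Smoothness cannot simply be omitted here. Bhatt \cite{Bh} showed that, already for $m=0$, the cohomology of a nodal curve or of $\Spec k[x]/(x^2)$ is infinitely generated, both over $k$ and over $W(k)$.

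In this article we show that finiteness holds for \emph{every} proper scheme once the level is allowed to drop by one. All crystals are taken to be locally free of finite rank. A crystal $E$ of level $m+1$ restricts to one of level $m$, and there is a natural map
\[
\res\colon R\Gamma^{(m+1)}(X/R,E)\longrightarrow R\Gamma^{(m)}(X/R,E).
\]
We prove the following three statements about it.

\begin{enumerate}
\item[(A)] Let $R$ be a noetherian $m$-PD ring in which $p$ is nilpotent. For every proper $X$ and every $E$, the map $\res$ factors through a bounded complex with finitely generated cohomology (Theorem \ref{thm:nilpotent}).
\item[(B)] Let $R=V$ be a complete discrete valuation ring of mixed characteristic with perfect residue field $k$, and let $X$ be any proper $k$-scheme. There is an integer $s$, depending only on $X$, such that $\res$ factors through a perfect complex of $V$-modules whenever $E$ is isogenous to a crystal coming from level $m+s$ (Theorem \ref{thm:main}).
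\item[(C)] The condition on $E$ in (B) cannot be dropped, and $s$ cannot be chosen independently of $X$, even if $\dim X=0$ (Theorem \ref{thm:example}).
\end{enumerate}

By Bhatt's examples, the loss of one level in (A) and (B) is optimal. The condition in (B) holds for the constant crystal, and for Frobenius pullbacks of $F$-crystals. This gives a statement about classical crystalline cohomology (Corollary \ref{cor:frobenius}): for every proper $k$-scheme $X$, the image of Frobenius on $H^i_{\cris}(X/W)$ is a finitely generated $W$-module, and
\[
H^i_{\cris}(X/W)[1/p]=H^i_{\rig}(X)\oplus\ker F .
\]

The main result is (B). By (C), it cannot follow from (A) by a formal passage to the limit. To prove it, we first insert the cohomology of closed tubes between two consecutive levels. Secondly, we prove that the overconvergent cohomology of a closed tube does not depend on its radius. Here we use descent along alterations, which holds up to a bounded loss in the radius, and we use Frobenius to recover the radii that were lost. Thirdly, the same descent and Miyatani's theorem show that this cohomology is finite-dimensional. The integral statement is then obtained from the filtration used for (A).

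Section 1 constructs the complexes lying between two levels. Section 2 contains the local results on tubes, and Section 3 proves (A) and (B). Section 4 treats rigid cohomology, Frobenius, and (C).

\subsection{Relation to earlier work.}

For smooth $X$, Miyatani's theorem needs no change of level. It is an input to our proof, and we do not reprove it.

The closest result that we know for singular $X$ is Gro\ss e-Kl\"onne's theorem \cite{GK} that a quasi-compact smooth dagger space has finite-dimensional de Rham cohomology. Applied to tubes in a projective space, it can be used to see that $\res$ has finite rank after inverting $p$, for projective $X$ and constant coefficients. It does not give the integral statement, the case of general coefficients, or the identification of the image. The study of tubes by reduction to normal crossings also appears there and in \cite{AIS}.

Our sheaves $X_r$ are variants, for a finer topology and with a rational parameter, of Ogus's convergent topos \cite{Og} and of D'Addezio's convergent stacks of finite level \cite{DA}. The isomorphism \eqref{eq:frob} is a form of Frobenius descent \cite{Be2,Xu}. Subsection \ref{ss:descent} is a version at finite radius of the proper descent of Tsuzuki \cite{Ts} and Zureick-Brown \cite{ZB}. The comparison with de Rham cohomology follows the method of Bhatt and de Jong \cite{BdJ}, and the use of ultraproducts for uniform approximation goes back to \cite{BDLD}. The example in (C) rests on the classical failure of finiteness for differential equations with $p$-adic Liouville exponents.

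\subsection{Conventions.}

We use the terminology of \cite[\S1]{Be1} and \cite[\S1]{Mi}; sections of \cite{Mi} are numbered as in the arXiv version. An \emph{$m$-crystal} is a locally free module of finite rank on the $m$-crystalline site, unless we say otherwise. Two crystals are \emph{isogenous} if there are maps in both directions whose composites are a power of $p$.

The ring $V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field $k$, fraction field $K$ and ramification index $e$. We normalize $v(p)=1$. Radii are measured by valuations and are positive rational numbers, so a smaller $r$ gives a larger tube. We put
\[
\rho_m=\frac1{p^m(p-1)} .
\]
When we speak of level $m$ over $V$, we assume $\rho_m\le 1/e$ and fix an $m$-PD structure on the maximal ideal. A crystal over $V$ is a compatible system of crystals over the rings $V/p^N$, and its cohomology is the derived limit.

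\section{Complexes between Two Levels.}

In this section $(R,\mathfrak a,\mathfrak b,\gamma)$ is a noetherian $m$-PD ring, and $X$ is a separated $R$-scheme of finite type to which the $m$-PD structure extends. We assume either that $p$ is nilpotent in $R$, or that $R=V$ and $X$ is a $k$-scheme. A hat denotes $p$-adic completion.

\subsection{\v Cech--Alexander complexes.}

Let $\mu\ge m$. A $\mu$-PD structure is also a $(\mu+1)$-PD structure, so the site of level $\mu$ is a full subcategory of the site of level $\mu+1$. Restriction to it defines the map $\res$.

A \emph{presentation} of $X$ consists of a finite affine open covering $(U_i)$ and closed immersions $U_i\subset\bA^n_R$. Put $U=\coprod U_i$ and $Y=\coprod\bA^n_R$. The $(\nu+1)$-fold fibre product of $U$ over $X$ is closed in $Y^{\nu+1}=\Spec P(\nu)$. Let $I(\nu)$ be its ideal and $D^{(\mu)}(\nu)$ its $\mu$-PD envelope. As a ring, $D^{(\mu)}(\nu)$ is the ordinary PD envelope of $I(\nu)^{(p^\mu)}$, compatible with $\gamma$ and with the divided powers of $p$ \cite[1.4.1]{Be1}. We write $g^{[q]}$ for ordinary divided powers and $f^{\{\kappa\}}$ for those of level $\mu$.

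If $p$ is nilpotent, the components of $D^{(\mu)}(0)$ cover the final object of the topos, and $D^{(\mu)}(\bullet)$ is the \v Cech nerve of this covering. So sections over $D^{(\mu)}(\bullet)$ compute the cohomology of any sheaf that is quasi-coherent on each thickening. In both of our cases, therefore, a $\mu$-crystal $E$ amounts to a cartesian finite projective module
\[
C^{(\mu)}=E\big(\widehat D^{(\mu)}(\bullet)\big)
\]
over $\widehat D^{(\mu)}(\bullet)$, and the associated complex is $R\Gamma^{(\mu)}(X/R,E)$. The map $\res$ is induced by $D^{(m+1)}(\bullet)\to D^{(m)}(\bullet)$.

\begin{lemma}\label{lem:bounded}
The complex $C^{(\mu)}$ has bounded cohomology.
\end{lemma}

\begin{proof}
By Mayer--Vietoris and passage to the limit, it suffices to show that $H^i=0$ for $i>n$ when $p$ is nilpotent and $X$ is closed in $\bA^n_R$. Write $P(\nu)=P(0)[\xi]$, where the $\xi$ are differences of coordinates. Modulo $p$, the ideal $I(\nu)^{(p^\mu)}$ is generated by $I(0)^{(p^\mu)}$ and the $\xi^{p^\mu}$. Hence
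\[
D^{(\mu)}(\nu)=D^{(\mu)}(0)\otimes_{P(0)}\mathcal P(\nu),
\]
where $\mathcal P(\nu)$ is the $\mu$-PD envelope of the diagonal of $(\bA^n_R)^{\nu+1}$. This holds for each of the projections. Thus $E(D^{(\mu)}(0))$ is a $P(0)$-module with a hyper $\mu$-PD stratification, and $C^{(\mu)}$ is the \v Cech--Alexander complex of the corresponding quasi-coherent crystal on $\bA^n_R$. By the higher Poincar\'e lemma \cite[\S2.3]{Mi}, a finite direct sum of copies of its cohomology is computed by a complex placed in degrees $[0,n]$.
\end{proof}

\subsection{A filtration.}

On a $\mu$-PD thickening with ideal $\mathcal I$, let $\Fil^l$ be the ideal generated by the products $\prod x_j^{\{\kappa_j\}}$ with $x_j\in\mathcal I$ and $\sum\kappa_j\geq l$. This is a sheaf of ideals on the site, quasi-coherent on each thickening.

\begin{lemma}\label{lem:fil}
{\rm(i)} If $f_1,\dots,f_h$ generate $I(\nu)$, then $\Fil^lD^{(\mu)}(\nu)$ is generated over $P(\nu)$ by the products $\prod f_j^{\{\kappa_j\}}$ with $\sum\kappa_j\geq l$.

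{\rm(ii)} If $X$ is proper, then $C^{(\mu)}/\Fil^lC^{(\mu)}$ has finitely generated cohomology in each degree.
\end{lemma}

\begin{proof}
(i) Let $G^l$ be the module generated by these products. By \cite[1.3.6]{Be1}, $f^{\{\kappa\}}f^{\{\kappa'\}}$ and $(f^{\{\kappa\}})^{\{\kappa'\}}$ are $\bZ_{(p)}$-multiples of $f^{\{\kappa+\kappa'\}}$ and $f^{\{\kappa\kappa'\}}$ respectively. So $G^\bullet$ is multiplicative, $G^0$ is the whole envelope, and $G^1$ is the kernel of the map onto $P(\nu)/I(\nu)$. The formulas for $(x+y)^{\{\kappa\}}$ and $(ax)^{\{\kappa\}}$ then give $x^{\{\kappa\}}\in G^\kappa$ for all $x\in G^1$.

(ii) If $R=V$, then $p^l\in\Fil^l$, so we may assume that $p$ is nilpotent. The sheaf $\Fil^jE/\Fil^{j+1}E$ is killed by $\mathcal I$. Its derived direct image on $X_{\mathrm{Zar}}$ is therefore a complex of $\cO_X$-modules. Over $U_i$, this is computed by the \v Cech--Alexander complex of the single embedding $U_i\subset\bA^n_R$. The differentials of that complex are $\cO_{U_i}$-linear, and its terms are coherent by (i). Hence the cohomology sheaves are coherent, and the assertion follows from properness.
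\end{proof}

\subsection{Intermediate rings.}

For $j\geq1$, let $B_j(\nu)\subset D^{(m)}(\nu)$ be the $P(\nu)$-subalgebra generated by the $g^{[q]}$ with $g\in I(\nu)^{(p^m)}$ and $q\le p^j$. These form a cosimplicial ring. By the addition formula, $B_j(\nu)$ is already generated by the finitely many elements $(f_i^{p^m})^{[q]}$ with $q\le p^j$. In particular, it is noetherian.

\begin{lemma}\label{lem:decay}
The image of $D^{(m+1)}(\nu)\to D^{(m)}(\nu)$ lies in $B_1(\nu)$. For given $\nu$ and $N$, the image of $\Fil^lD^{(m+1)}(\nu)$ lies in $p^NB_2(\nu)$ for all large $l$.
\end{lemma}

\begin{proof}
Let $f\in I(\nu)$ and $g=f^{p^m}$, and write $\kappa=p^{m+1}q+\kappa_0$ with $0\le\kappa_0<p^{m+1}$. Since $g^p=p!\,g^{[p]}$, the element $f^{\{\kappa\}}$ of level $m+1$ is sent to
\[
f^{\kappa_0}\,\frac{(p!)^q}{q!}\,\big(g^{[p]}\big)^q\in B_1(\nu).
\]
Moreover $(g^{[p]})^p\in p\bZ_{(p)}\,g^{[p^2]}$, so this image lies in $p^{\lfloor q/p\rfloor}B_2(\nu)$. Now apply Lemma \ref{lem:fil} (i).
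\end{proof}

For an $(m+1)$-crystal $E$, put $C_j=C^{(m+1)}\otimes_{\widehat D^{(m+1)}(\bullet)}\widehat B_j(\bullet)$. We obtain a factorization of $\res$ as
\begin{equation}\label{eq:chain}
C^{(m+1)}\to C_1\to C_2\to C_3\to C_4\to C^{(m)}.
\end{equation}

\section{Independence of the Radius --- Local Results.}

\subsection{Sheaves of approximate points.}

We work with sheaves on the category of smooth affinoid adic spaces $T=\Spa(A,A^\circ)$ over $K$, with the \'etale topology. Let $A^\circ(r)$ be the ideal of functions with $v\geq r$ on $T$, and let $\bB_r$ be the closed disc $\{v\geq r\}$. For $r\le1/e$ and a $k$-scheme $X$ of finite type, we let $X_r$ be the sheaf associated with
\[
T\longmapsto X\big(A^\circ/A^\circ(r)\big).
\]
The functor $X\mapsto X_r$ commutes with finite limits, and there are maps $X_r\to X_{r'}$ for $r'\le r$.

At a geometric point of $T$, the stalk of $\cO^+$ has as its completion a valuation ring $\Omega^+$ with algebraically closed fraction field \cite[\S2.5]{Hu}. Since $X$ is finitely presented, the stalk of $X_r$ is $X(\Omega^+/p^r)$. The $p$-th power map $\Omega^+/p^{r/p}\to\Omega^+/p^r$ is an isomorphism, semilinear for the Frobenius $\sigma$ of $k$. It therefore induces an isomorphism of sheaves
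\begin{equation}\label{eq:frob}
(X\otimes_{k,\sigma^{-1}}k)_{r/p}\xrightarrow{\ \sim\ }X_r ,
\end{equation}
compatible with changes of $r$. We use \eqref{eq:frob} to extend the definition of $X_r$ to all $r>0$.

A \emph{vector bundle} on a sheaf $\mathcal X$ assigns to each $T\to\mathcal X$ a finite projective $\cO(T)$-module, compatibly with pullback. Vector bundles on affinoids satisfy \'etale descent and have no higher \'etale cohomology \cite[\S3.2]{dJvdP}. Given a vector bundle $\cE$ on $X_\eps$ and a sheaf $\mathcal X$ over $X_\eps$, we write $H^i(\mathcal X)$ for the cohomology of $\mathcal X$ with values in $\cE$. We compute it from a single injective resolution, so that the complexes $R\Gamma(\mathcal X)$ are strictly functorial.

Let $X$ be separated, with a presentation over $V$, and let $r\le1/e$. Let $T_r(\nu)$ be the closed tube $\{v(f)\geq r\text{ for all }f\in I(\nu)\}$ in the generic fibre of $\widehat{Y^{\nu+1}}$. Looking at stalks, we see that $T_r(0)\to X_r$ is an epimorphism. Its \v Cech nerve is $T_r(\bullet)$, so that
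\begin{equation}\label{eq:cech}
R\Gamma(X_r)\simeq\cE(T_r(\bullet))\qquad(\eps\le r\le 1/e).
\end{equation}
For $r>\eps$, put $H^i_\dagger(X_r)=\varinjlim_{t<1}H^i(X_{tr})$. For $\eps<r'<r$ we have restriction maps
\[
H^i_\dagger(X_{r'})\to H^i(X_{r'})\to H^i_\dagger(X_r)\to H^i(X_r).
\]
The aim of this section is the following theorem, in which $X$ need not be proper.

\begin{theorem}\label{thm:radius}
Let $X$ be a separated $k$-scheme of finite type. There are integers $c$ and $i_0$, depending only on $X$, with the following property. For every vector bundle $\cE$ on $X_\eps$ and all $c\eps<\lambda'\le\lambda$, the map
\[
H^i_\dagger(X_{\lambda'})\to H^i_\dagger(X_\lambda)
\]
is an isomorphism for all $i$, and both sides vanish for $i>i_0$.
\end{theorem}

\subsection{Poincar\'e lemma.}\label{ss:poincare}

In this subsection $X$ is closed in $\bA=\bA^n_k$, with ideal $I$, and $\cE$ is a vector bundle on $X_\eps$. For an affine $\bA$-scheme $Q$ of finite type and $\eps\le\lambda\le r\le1/e$, put
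\[
Q_{r,\lambda}=Q_r\times_{\bA_\lambda}X_\lambda\subset Q_r .
\]
This is a sheaf over $X_\eps$, and $\bA_{\lambda,\lambda}=X_\lambda$. For $\lambda>\eps$, put $R\Gamma_\dagger(Q_{r,\lambda})=\varinjlim_{t<1}R\Gamma(Q_{tr,t\lambda})$. The second parameter will allow descent to lose precision in $r$ while the size $\lambda$ of the tube stays fixed.

A map $T\to X_\eps$ is locally given by $n$ functions modulo $p^\eps$. The two induced maps $T\times T\to X_\eps$ therefore agree on an open neighbourhood of the diagonal. This identifies the two pullbacks of $\cE_T$ there, with the cocycle condition. Hence $\cE_T$ carries an integrable connection, functorial in $T\to X_\eps$. We write $\dR(T)$ for its de Rham complex of global sections.

\begin{lemma}\label{lem:homotopy}
Let $Z$ be a smooth affinoid carrying a vector bundle with integrable connection. Let $Z_t\subset Z$ and $W_t\subset Z\times\bA^d_K$ be affinoid opens, decreasing as $t\to1^-$, with $Z_t\times\{0\}\subset W_t\subset Z_t\times\bA^d_K$. Suppose that for all $t'<t$ there is $\delta>0$ such that $(b,x,z)\mapsto(b,zx)$ defines a map
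\[
H\colon W_t\times\{v(z)\geq-\delta\}\to W_{t'} .
\]
Then pullback induces a quasi-isomorphism $\varinjlim\dR(Z_t)\to\varinjlim\dR(W_t)$.
\end{lemma}

\begin{proof}
Restriction to the zero section is a left inverse. For $\omega\in\dR(W_{t'})$, let $\sum_j\omega_jz^j$ be the coefficient of $dz$ in $H^*\omega$. The $\omega_j$ decrease geometrically because $\delta>0$, so $h\omega=\sum_j\omega_j/(j+1)$ converges on $W_t$. Then $(\nabla h+h\nabla)\omega$ is the difference of the pullbacks of $\omega$ at $z=1$ and $z=0$.
\end{proof}

Suppose now that $Q$ has an \'etale map $x=(x_1,\dots,x_d)\colon Q\to\bA^d_k$. Lift it to a formal scheme $\cQ$ \'etale over $\widehat\bA^d_V$. The ideal $A^\circ(r)$ is nilpotent modulo $p$, so $\cQ(A^\circ)\to Q(A^\circ/A^\circ(r))$ is surjective. Moreover, for $y\in\cQ(A^\circ)$ and $\xi\in A^\circ(r)^d$, there is a unique point $y+\xi$ that is congruent to $y$ modulo $A^\circ(r)$ and has coordinates $x(y)+\xi$. Thus $\cQ_K\to Q_r$ is a torsor under $\bB_r^d$. The inverse image of $Q_{r,\lambda}$ is the tube $T_\lambda\subset\cQ_K$ on which lifts of the elements of $I\cO_Q$ have $v\geq\lambda$.

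\begin{lemma}\label{lem:dR}
For $\eps<\lambda\le r\le 1/e$ there is a quasi-isomorphism
\[
R\Gamma_\dagger(Q_{r,\lambda})\simeq\varinjlim_{t<1}\dR(T_{t\lambda}),
\]
compatible with changes of $r$ and $\lambda$. In particular, the left side does not depend on $r$ and has no cohomology above degree $d$.
\end{lemma}

\begin{proof}
The \v Cech nerve of $T_{t\lambda}\to Q_{tr,t\lambda}$ has terms $W_t(\nu)=T_{t\lambda}\times\bB_{tr}^{d\nu}$. Consider the double complex $\dR(W_t(\bullet))$. Its part of form degree $0$ computes $R\Gamma(Q_{tr,t\lambda})$. Its part of form degree $j$ is the cosimplicial vector space
\[
\cE(W_t(\bullet))\otimes_K\textstyle\bigwedge^jL^\bullet,\qquad L^\nu=K^d\otimes_K K^{\{0,\dots,\nu\}},
\]
where $L^\nu$ is spanned by the differentials of the coordinates on the $\nu+1$ factors. The normalized complex of $L^\bullet$ is an isomorphism $K^d\to K^d$, so $L^\bullet$ is acyclic. For $j>0$, the space $\bigwedge^jL^\bullet$ is a direct summand of $(L^\bullet)^{\otimes j}$. By the Eilenberg--Zilber theorem, the part of form degree $j>0$ is therefore acyclic. So the total complex computes $R\Gamma(Q_{tr,t\lambda})$.

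On the other hand, by Lemma \ref{lem:homotopy}, all structure maps of the cosimplicial complex $\varinjlim_t\dR(W_t(\bullet))$ are quasi-isomorphisms. Its total complex thus projects quasi-isomorphically onto the term $\nu=0$.
\end{proof}

\begin{lemma}\label{lem:monomial}
Suppose in addition that $I\cO_Q$ is zero or is generated by a monomial $x^a$. If $\eps<\lambda'\le\lambda\le r\le1/e$, and $|a|\eps<\lambda'$ in the second case, then $R\Gamma_\dagger(Q_{r,\lambda'})\to R\Gamma_\dagger(Q_{r,\lambda})$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:dR}. If $I\cO_Q=0$ or $a=0$, the tube does not depend on $\lambda$. Otherwise put $\theta=\lambda'/|a|>\eps$. Both $T_{t\lambda'}$ and $T_{t\lambda}$ are covered by the opens $\{v(x_i)\geq t\theta\}$ with $a_i>0$. By Tate's acyclicity theorem, it suffices to compare, for each non-empty set $J$ of such indices, the systems
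\[
W_t^{u}=\{v(x^a)\geq tu,\ \ v(x_i)\geq t\theta\text{ for }i\in J\},\qquad u\in\{\lambda',\lambda\}.
\]
Say $1\in J$, and let $Z=\{x_1=0\}\subset\cQ_K$. The map $(y,\xi)\mapsto y+(\xi,0,\dots,0)$ identifies $Z\times\bB_\eps$ with $\{v(x_1)\geq\eps\}$. The resulting map $Z\times\bB_\eps\to X_\eps$ factors through $Z$, so $\cE$ and its connection are pulled back from $Z$. For $t$ near $1$, the open $W_t^u$ lies in $Z\times\bB_\eps$. Lemma \ref{lem:homotopy} applies to it, with
\[
Z_t=\{y\in Z: v(x_i)\geq t\theta\text{ for }i\in J\setminus\{1\}\}.
\]
Since $Z_t$ does not depend on $u$, the lemma follows.
\end{proof}

\subsection{Descent with bounded loss.}\label{ss:descent}

Call a morphism $Q'\to Q$ of $k$-schemes of finite type a \emph{cover} if $Q'(O)\to Q(O)$ is surjective for every valuation ring $O$ over $k$ with algebraically closed fraction field. Proper surjections, finite open coverings and their composites are covers.

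\begin{lemma}\label{lem:lifting}
For each cover there is an integer $c_0\geq1$, independent of $V$ and $r$, such that the image of $Q_r\to Q_{r/c_0}$ lies in the image of $Q'_{r/c_0}$.
\end{lemma}

\begin{proof}
By the description of the stalks, it suffices to find $c_0$ with the following property. Let $O$ be a valuation ring with algebraically closed fraction field, let $\varpi\in O$ be a non-unit, and give $O/\varpi$ any $k$-algebra structure. Then every point of $Q(O/\varpi)$ lifts to $Q'$ modulo $\varpi^{1/c_0}$.

Suppose that for each $j\geq1$ there is a counterexample $(O_j,\varpi_j,y_j)$ with $c_0=j$. Take an ultraproduct $(O,\varpi,y)$ along a non-principal ultrafilter. Then $O$ is a valuation ring with algebraically closed fraction field, and $y\in Q(O/\varpi)$. The radical of $\varpi O$ is the prime ideal $\mathfrak p=\bigcup_c\varpi^{1/c}O$. The quotient $O/\mathfrak p$ is a valuation ring over $k$ with algebraically closed fraction field, so $y$ lifts to $Q'$ modulo $\mathfrak p$. By finite presentation, it lifts modulo $\varpi^{1/c}$ for some $c$. By \L o\'s's theorem, $y_j$ then lifts modulo $\varpi_j^{1/c}$ for some $j\geq c$, which is a contradiction.
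\end{proof}

We shall apply this in two situations, each with its own groups $N^i(Q,r)$.

\begin{enumerate}
\item[(a)] The scheme $Q$ lies over $X$, and $N^i(Q,r)=H^i(Q_r)$ for $r\geq\eps$. A linear map is called \emph{negligible} if it has finite rank.
\item[(b)] We are in the setting of Subsection \ref{ss:poincare}, and $\eps<\lambda'\le\lambda$ are fixed. For $\lambda\le r\le1/e$, the group $N^i(Q,r)$ is the $i$-th cohomology of the fibre of $R\Gamma_\dagger(Q_{r,\lambda'})\to R\Gamma_\dagger(Q_{r,\lambda})$. A linear map is called \emph{negligible} if it is zero.
\end{enumerate}

\begin{lemma}\label{lem:descent}
Let $Q'\to Q$ be a cover with \v Cech nerve $Q'(\bullet)$, and put $c=c_0c_1^{i+1}$ for some $c_1\geq1$. Assume that $N^i(Q,r)$ and $N^i(Q,r/c)$ are defined. Assume also that
\[
N^q(Q'(j),r'/c_1)\to N^q(Q'(j),r')
\]
is negligible whenever $j+q=i$ and $c_1r/c\le r'\le r$. Then $N^i(Q,r/c)\to N^i(Q,r)$ is negligible.
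\end{lemma}

\begin{proof}
Define $\widetilde N^i(r)$ in the same way as $N^i(Q,r)$, replacing each sheaf $Q_r$ by the image of $Q'_r$ in it. The \v Cech nerve of $Q'_r\to Q_r$ is $Q'(\bullet)_r$. We therefore have a first quadrant spectral sequence, natural in $r$,
\[
E_1^{j,q}=N^q(Q'(j),r)\Longrightarrow\widetilde N^{j+q}(r).
\]
In case (a), we work modulo finite-dimensional spaces. By hypothesis, each map $\widetilde N^i(r'/c_1)\to\widetilde N^i(r')$ vanishes on the graded pieces of a filtration of length $i+1$. A composite of $i+1$ such maps is thus negligible. By Lemma \ref{lem:lifting}, the map in question factors as
\[
N^i(Q,r/c)\to\widetilde N^i(r/c)\to\widetilde N^i(r/c_0)\to N^i(Q,r).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:radius}.}

Assume first that $X$ is closed in $\bA=\bA^n_k$, and consider situation (b). We prove by induction on $i$ that, for each affine $\bA$-scheme $Q$ of finite type, there is an integer $c$ such that
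\begin{equation}\label{eq:claim}
N^i(Q,r/c)\to N^i(Q,r)\ \text{ is zero if }\ c\eps<\lambda'\le\lambda\le r/c\ \text{ and }\ r\le1/e .
\end{equation}

Consider the reduced irreducible components of $Q$, and blow up the ideal generated by $I$ on those components where it is non-zero. By de Jong's theorem \cite[Theorem 4.1]{dJ}, each resulting variety has an alteration that is smooth over $k$ and on which $I$ generates either zero or an invertible ideal supported on a strict normal crossings divisor. Passing to an affine open covering, we get a cover $Q'\to Q$ such that $Q'$ is a finite disjoint union of schemes as in Lemma \ref{lem:monomial}.

Choose $c_1$ larger than all the degrees $|a|$ that occur. By the induction hypothesis, we may also choose it so that \eqref{eq:claim} holds with $c_1$ for $Q'(j)$ in degree $i-j$, for $1\le j\le i$. Lemma \ref{lem:monomial} gives $N^i(Q',r)=0$ when $c_1\eps<\lambda'$. Now Lemma \ref{lem:descent} proves \eqref{eq:claim}.

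Take $Q=\bA$ and $r=1/e$. By Lemma \ref{lem:dR}, the map in \eqref{eq:claim} is an isomorphism, and $N^i(\bA,r)=0$ for $i>n+1$. So there is a single $c$ for which $N^i(\bA,r)=0$ for all $i$. The same lemma identifies $H^i_\dagger(\bA_{r,\lambda})$ with $H^i_\dagger(X_\lambda)$. This proves the theorem, with $i_0=n$, under the additional condition $\lambda\le1/(ce)$.

The constant $c$ was built from finitely many exponents $a$ and finitely many constants $c_0$. None of these changes when all the schemes are twisted by a power of $\sigma$. By \eqref{eq:frob}, we may therefore replace $(\eps,\lambda',\lambda)$ by $p^{-j}(\eps,\lambda',\lambda)$ and keep the same $c$. For large $j$, this removes the additional condition.

For general $X$, take a finite affine open covering $(U_i)$. The subsheaves $(U_i)_r$ cover $X_r$, and their intersections come from affine schemes. The Mayer--Vietoris spectral sequence completes the proof.\qed

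\section{Finiteness of Cohomology.}

\subsection{Bases on which $p$ is nilpotent.}

\begin{theorem}\label{thm:nilpotent}
Let $R$ be a noetherian $m$-PD ring in which $p$ is nilpotent. Let $X$ be a proper $R$-scheme to which the $m$-PD structure extends, and let $E$ be an $(m+1)$-crystal on $X/R$. Then
\[
\res\colon R\Gamma^{(m+1)}(X/R,E)\to R\Gamma^{(m)}(X/R,E)
\]
factors in the derived category through a bounded complex with finitely generated cohomology.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:bounded}, there is an integer $b$ such that the subcomplex $\tau_{\le b}C^{(m+1)}$ is quasi-isomorphic to $C^{(m+1)}$. By Lemma \ref{lem:fil} (ii), the inclusion
\begin{equation}\label{eq:iota}
\iota\colon\tau_{\le b}\Fil^lC^{(m+1)}\to\tau_{\le b}C^{(m+1)}
\end{equation}
has a bounded cone with finitely generated cohomology. By Lemma \ref{lem:decay}, $\res\circ\iota=0$ for large $l$. Hence $\res$ factors through this cone.
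\end{proof}

The \v Cech--Alexander complexes commute with localization on $R$. So, for $f\colon X\to S$ proper over a noetherian $m$-PD scheme on which $p$ is nilpotent, the image of $R^if^{(m+1)}_{X/S*}E\to R^if^{(m)}_{X/S*}E$ is coherent. No flatness is needed.

\subsection{Finiteness after inverting $p$.}

Now let $R=V$, and let $X$ be a proper $k$-scheme with a presentation. We have $D^{(\mu)}(\nu)[1/p]=P(\nu)[1/p]$. For $\rho_\mu\le r\le 1/e$, the generators $f^{p^\mu q}/q!$ of $D^{(\mu)}(\nu)$ are bounded by $1$ on $T_r(\nu)$. This gives a map
\[
\widehat D^{(\mu)}(\bullet)\to\cO(T_r(\bullet)).
\]
By descent, a $\mu$-crystal $E$ thus defines a vector bundle $\cE$ on $X_{\rho_\mu}$. This construction commutes with pullback along a morphism $Q\to X$, as one sees by choosing a presentation of $Q$ that maps to the presentation of $X$.

In the other direction, the noetherian ring $B_j(\nu)$ has bounded $p$-torsion. Its torsion-free quotient is the subring of $P(\nu)[1/p]$ generated over $P(\nu)$ by the $f_i^{p^mq}/q!$ with $q\le p^j$. Hence $\widehat B_j(\nu)[1/p]$ is the ring of the Weierstrass domain $T_{r_j}(\nu)$, where
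\[
r_j=\max_{1\le q\le p^j}\frac{v(q!)}{p^mq}=(1-p^{-j})\rho_m .
\]
Note that $\rho_{m+1}\le r_1<r_2<\dots<\rho_m$ and $r_1\geq\rho_m/2$. If $\mu>m$, then \eqref{eq:cech} gives
\begin{equation}\label{eq:sandwich}
C_j[1/p]\simeq R\Gamma(X_{r_j},\cE).
\end{equation}
Moreover, the composite $C_j[1/p]\to C^{(m)}[1/p]\to R\Gamma(X_{\rho_m},\cE)$ is the restriction map, since the underlying continuous ring maps are the identity on $P(\bullet)$.

\begin{proposition}\label{prop:rational}
There is an integer $s\geq1$, depending only on $X$, such that $H^i_\dagger(X_r,\cE)$ is finite-dimensional for every $(m+s)$-crystal $E$, every $i$, and every $r\in[\rho_m/2,\rho_m]$.
\end{proposition}

\begin{proof}
Let $E$ have level $\mu$. We claim that, for each proper $X$-scheme $Q$ and each $i$, there is an integer $c$, independent of $V$, $m$, $\mu$ and $E$, such that
\begin{equation}\label{eq:rank}
H^i(Q_{r/c})\to H^i(Q_r)\ \text{ has finite rank if }\ c\rho_\mu\le r\le\rho_m .
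\end{equation}

Suppose first that $Q$ is smooth over $k$, and take $c=p^2$. Let $m'\geq m$ be the least integer with $\rho_{m'}\le r$. Then $r<p\rho_{m'}$, so $\rho_\mu\le r/p^2<\rho_{m'+1}$, and in particular $\mu>m'$. By \eqref{eq:sandwich} for $Q$ at level $m'$, the map \eqref{eq:rank} factors through
\[
H^i\big(R\Gamma^{(m')}(Q/V,E)\big)[1/p].
\]
By Miyatani's finiteness and base change theorems \cite[\S\S3.2--3.3]{Mi}, the complexes $R\Gamma^{(m')}(Q/(V/p^N),E)$ are perfect and compatible with derived base change. Their derived limit is then perfect \cite[Appendix B]{BO}. This proves \eqref{eq:rank} for smooth $Q$.

In general, \cite[Theorem 4.1]{dJ} gives a proper surjection $Q'\to Q$ with $Q'$ smooth. We argue by induction on $i$ and apply Lemma \ref{lem:descent} in situation (a). Its hypothesis holds for $j=0$ by the smooth case, and for $j>0$ by induction. This proves the claim.

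Choose $c$ and $i_0$ as in Theorem \ref{thm:radius}, with $c$ so large that \eqref{eq:rank} holds for $Q=X$ and all $i\le i_0$. Choose $s$ with $p^s>4c^2$, and let $\mu=m+s$. For $r\in[\rho_m/2,\rho_m]$ we have $r/(2c)>c\rho_\mu$. So $H^i_\dagger(X_r)=0$ for $i>i_0$. For $i\le i_0$, the composite
\[
H^i_\dagger(X_{r/(2c)})\to H^i(X_{r/(2c)})\to H^i(X_{r/2})\to H^i_\dagger(X_r)
\]
is an isomorphism by Theorem \ref{thm:radius}, and it has finite rank by \eqref{eq:rank}.
\end{proof}

\subsection{Finiteness over a discrete valuation ring.}

\begin{theorem}\label{thm:main}
Let $X$ be a proper scheme over a perfect field $k$ of characteristic $p$. There is an integer $s\geq1$ with the following property. Let $V$ have residue field $k$ and ramification index at most $p^m(p-1)$. Let $E$ be an $(m+1)$-crystal on $X/V$ that is isogenous to the restriction of an $(m+s)$-crystal. Then
\[
\res\colon R\Gamma^{(m+1)}(X/V,E)\to R\Gamma^{(m)}(X/V,E)
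\]
factors through a perfect complex of $V$-modules. In particular, its image in each cohomological degree is finitely generated.
\end{theorem}

\begin{proof}
Take $s$ from Proposition \ref{prop:rational}. Choose $b$ as in the proof of Theorem \ref{thm:nilpotent}, and name the maps of \eqref{eq:chain} as
\[
C^{(m+1)}\xrightarrow{\alpha}C_2\xrightarrow{\beta}C_3\xrightarrow{\beta'}C_4\to C^{(m)} .
\]
Each term of $C_j$ is a finite module over a noetherian $p$-adically complete ring. It therefore has bounded torsion, and it defines the topology of a Banach space after $p$ is inverted.

\emph{Step 1. For large $N$, the maps $p^NH^i(\beta)$ and $p^NH^i(\beta')$ with $i\le b$ have finitely generated image.}
The complexes $C_j[1/p]$ depend only on the isogeny class of $E$. By \eqref{eq:sandwich}, the map $H^i(\beta)[1/p]$ factors through $H^i_\dagger(X_{r_3})$, which is finite-dimensional. Let $Z\subset C_2^i[1/p]$ be the Banach space of cocycles. There is then a finitely generated module $L\subset C_3^i$ of cocycles such that the projection
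\[
\{(z,y,w)\in Z\times L[1/p]\times C_3^{i-1}[1/p]:\beta z=y+dw\}\to Z
\]
is surjective. By the open mapping theorem, there is $N$ such that $p^N\beta z\in L+dC_3^{i-1}$ modulo torsion for every cocycle $z\in C^i_2$. Increasing $N$ removes the torsion, since it is bounded. The same argument applies to $\beta'$.

\emph{Step 2. The map $p^{2N}\beta'\beta$ on $\tau_{\le b}C_2$ factors through a perfect complex.}
Put $u=p^N\beta$ and $u'=p^N\beta'$, and truncate by $\tau_{\le b}$. A bounded complex of $V$-modules is isomorphic in the derived category to the sum of its shifted cohomology modules. So we can write $u=u_0+u_1$, where $u_0$ is the sum of the maps on cohomology and $u_1$ is a sum of $\Ext^1$-classes. Similarly $u'=u'_0+u'_1$. By Step 1, both $u_0$ and $u'_0$ factor through perfect complexes. Since $\Ext^2_V=0$, we have $u'_1u_1=0$. Hence $u'u=u'_0u+u'_1u_0$ factors through a perfect complex.

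\emph{Step 3.}
Increase $N$ so that $p^NC_2^\nu$ is torsion-free for $\nu\le b+1$. By Lemma \ref{lem:decay}, there is $l$ such that $\alpha$ maps $\Fil^lC^{(m+1)}$ into $p^{3N}C_2$ in degrees at most $b$. With $\iota$ as in \eqref{eq:iota}, there is then a unique map $\alpha'$ with values in $p^NC_2$ such that $\alpha\iota=p^{2N}\alpha'$. By torsion-freeness, $\alpha'$ is a map of complexes into $\tau_{\le b}C_2$. By Step 2, $\res\circ\iota$ factors through a perfect complex.

The cone of $\iota$ is perfect by Lemma \ref{lem:fil} (ii). So $\res$ is zero in the quotient of the derived category by the perfect complexes, which means that it factors through a perfect complex.
\end{proof}

\section{Applications and Optimality.}

We write $H^{i,(m)}$ for the cohomology of $R\Gamma^{(m)}$.

\subsection{Rigid cohomology.}

\begin{theorem}\label{thm:rigid}
Let $X$ be a proper $k$-scheme. The natural map
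\[
H^i_{\rig}(X/K)\to H^{i,(m)}(X/V,\cO)[1/p]
\]
is injective, and its image is the image of $H^{i,(m+1)}(X/V,\cO)[1/p]$.
\end{theorem}

\begin{proof}
Since $X$ is proper, its rigid cohomology is computed by the total de Rham complex of the simplicial open tube $\bigcup_rT_r(\bullet)$ \cite{CT}. This is the derived limit over $r$ of the total de Rham complexes of the $T_r(\bullet)$. The acyclicity argument of Lemma \ref{lem:dR} applies to $T_r(\bullet)$ and shows that these complexes compute $R\Gamma(X_r,\cO)$. The natural map of the statement is then induced by \eqref{eq:sandwich} and \eqref{eq:chain}.

The bundle $\cO$ is defined on every $X_\eps$, so Theorem \ref{thm:radius} applies to all radii. The system $H^i(X_r)$ is thus interleaved with the constant system $H^i_\dagger(X_r)$. Consequently $H^i_{\rig}(X/K)\cong H^i_\dagger(X_r)$ for every $r$.

The composite
\[
H^i_{\rig}(X/K)\to H^{i,(m)}[1/p]\to H^i(X_{\rho_m})\to H^i_\dagger(X_{2\rho_m})
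\]
is therefore an isomorphism, which proves injectivity. The first of these maps factors through $H^{i,(m+1)}[1/p]$. Conversely, $\res$ factors rationally through $H^i_\dagger(X_{r_2})=H^i_{\rig}(X/K)$. So the two images coincide.
\end{proof}

\subsection{Frobenius.}

Let $V=W=W(k)$ and $m=0$. Let $\phi$ be the Frobenius lift on $P(\bullet)$ that raises the coordinates to their $p$-th powers. It maps $I(\nu)^{(p^\mu)}$ into $I(\nu)^{(p^{\mu+1})}+(p)$, so it induces $D^{(\mu)}(\bullet)\to D^{(\mu+1)}(\bullet)$. Thus $\phi^*$ raises the level of a crystal by one and commutes with restriction. The usual Frobenius pullback on crystalline cohomology is the composite
\begin{equation}\label{eq:F}
H^i_{\cris}(X/W,E)\xrightarrow{\phi^*}H^{i,(1)}(X/W,\phi^*E)\xrightarrow{\res}H^i_{\cris}(X/W,F^*E).
\end{equation}
By an \emph{$F$-crystal} we mean a $0$-crystal $E$ together with an isogeny $F^*E\to E$.

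\begin{corollary}\label{cor:frobenius}
Let $X$ be a proper $k$-scheme and $E$ an $F$-crystal on $X/W$. Then the image of Frobenius on $H^i_{\cris}(X/W,E)$ is a finitely generated $W$-module. For $E=\cO$, this image spans $H^i_{\rig}(X/K)$, and
\[
H^i_{\cris}(X/W)[1/p]=H^i_{\rig}(X/K)\oplus\ker F .
\]
\end{corollary}

\begin{proof}
For every $s\geq1$, the crystal $E$ is isogenous to the restriction of $(\phi^*)^{s-1}E$. So $\phi^*E$ is isogenous to the restriction of the $s$-crystal $(\phi^*)^sE$. The first assertion now follows from \eqref{eq:F} and Theorem \ref{thm:main}.

For $E=\cO$, the image of $F$ lies rationally in $H^i_{\rig}(X/K)$, by \eqref{eq:F} and Theorem \ref{thm:rigid}. This subspace is stable under $F$, and $F$ is bijective on it \cite{ELS}. The remaining assertions follow.
\end{proof}

\subsection{The condition on the coefficients.}

It is natural to ask whether Theorem \ref{thm:main} holds with $s=1$, as Theorem \ref{thm:nilpotent} does. It fails, even if one allows any fixed number of levels to be lost.

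\begin{theorem}\label{thm:example}
Let $s\geq1$, $n=14p^{s+2}$ and $X=\Spec k[x]/(x^n)$. There is an $s$-crystal $E$ on $X/W$, of rank at most $3$, such that the image of
\[
H^{1,(s)}(X/W,E)\to H^{1,(0)}(X/W,E)
\]
has infinite rank. A fortiori, so does the image of $H^{1,(1)}(X/W,E)$.
\end{theorem}

\begin{proof}
Choose $d\in\{2,3\}$ prime to $p$. Put $J_0=1$ and $J_{i+1}=J_i+p^{dJ_i}$, and let $a\in\bZ_p$ be the limit of this sequence. Then
\[
v(a-J_i)=dJ_i,\qquad J_{i+1}>(d+1)J_i .
\]
On $W[t]^d$, consider the connection
\[
\nabla(z_0,\dots,z_{d-1})=(z_0'-z_1,\ \dots,\ z_{d-2}'-z_{d-1},\ z_{d-1}'-tz_1+az_0)\,dt .
\]
Its pullback along $t=x^p$ is trivial modulo $p$, so it defines a $0$-crystal $E_0$ on $X/W$. Let $E=(\phi^*)^sE_0$. At level $0$, the cohomology of $E$ is the de Rham cohomology of the pullback of $\nabla$ along $t=x^{p^{s+1}}$, taken over the ring
\[
\widehat D=\Big\{\sum_j b_j\,x^j/\lfloor j/n\rfloor!\ :\ b_j\in W,\ b_j\to0\Big\}.
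\]

For $g\in\bZ_p\langle t\rangle$, let $[g]\in H^{1,(0)}(X/W,E)$ be the class of the pullback of $(0,\dots,0,g)\,dt$. It is the $s$-fold Frobenius pullback of a class in the cohomology of $E_0$, so it comes from level $s$. Partition $\mathbb N$ into infinitely many infinite sets $\Sigma$, and put $g_\Sigma=\sum_{i\in\Sigma}p^it^{J_i}$. We show that the classes $[g_\Sigma]$ are linearly independent over $K$.

Suppose that the pulled-back form attached to a finite combination $g=\sum c_\Sigma g_\Sigma$ has a primitive in $\widehat D[1/p]^d$. A formal primitive is determined by its value at $0$, so this primitive is the pullback of a formal power series solution in $t$. The first component $y=\sum y_jt^j$ of that solution satisfies $y^{(d)}-ty'+ay=g$. Writing $g=\sum g_jt^j$, this says
\[
g_j=(j+1)\cdots(j+d)\,y_{j+d}+(a-j)\,y_j .
\]
The description of $\widehat D$ gives a constant $M$ such that
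\[
v(y_j)\geq-jp^{s+1}/n-M=-j/(14p)-M .
\]

Fix $i\in\Sigma$ and put $J=J_i$. For $0\le l\le J$, set
\[
w_l=(-1)^l\,\frac{(J+ld)!/J!}{(a-J-d)(a-J-2d)\cdots(a-J-ld)} .
\]
The only non-zero coefficient among $g_J,g_{J+d},\dots,g_{J+Jd}$ is possibly $g_J=c_\Sigma p^i$. The following sum telescopes:
\[
c_\Sigma p^i=\sum_{l=0}^Jw_l\,g_{J+ld}=(a-J)\,y_J+w_J\,\frac{(J+Jd+d)!}{(J+Jd)!}\,y_{J+Jd+d}.
\]
For $1\le l\le J$ we have $v(a-J-ld)=v(l)$. Therefore
\[
v(w_J)=v\big(((d+1)J)!\big)-2v(J!)\geq v(J!)\geq J/p-1 .
\]
Since $J+Jd+d\le7J$ and $v(a-J)=dJ$, we conclude that
\[
v(c_\Sigma)+i\geq J_i/(2p)-1-M\qquad\text{for all }i\in\Sigma .
\]
As $\Sigma$ is infinite and $J_i\geq3^i$, this forces $c_\Sigma=0$.
\end{proof}

\end{document}
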